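# Exact Markov chain Monte Carlo with noisy energies: Detailed balance without knowing the error distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Metropolis-type sampling when energy differences can only be measured with error. The penalty method restores detailed balance if the error is normal with known variance. Ceperley and Dewing (1999) left open the case of unknown variance, and Ball, Fink and Bowler (2003) the case of an unknown distribution. We show that no nontrivial rule using a bounded number of evaluations is exact when the variance is unknown. We then construct a sequential rule that is exact for *every* symmetric error distribution, with no moment or tail conditions. It accepts a move of energy difference $\Delta$ with probability exactly $1/(1+e^\Delta)$. It uses $O(B+s^2)$ evaluations on average, where $B$ is a known bound on $|\Delta|$ and $s$ is the unknown median absolute error. The bound $B$ cannot be dispensed with, and the cost is of optimal order. For large noise, a refinement comes arbitrarily close to the smallest cost at which this acceptance probability can be produced when the error distribution is known. In contrast, exactness at finite expected cost is impossible for general sub-Gaussian errors.

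## 1. Introduction

Metropolis-type algorithms sample from a distribution $\pi\propto e^{-V}$ by proposing a move and accepting it with a probability that depends on the change in the energy $V$. This presumes that the change can be computed. In coupled electron–ion simulation, in simulation-based optimization and in Bayesian inference with large data sets, it is often only estimated. The acceptance probability is nonlinear, so substituting an unbiased estimate changes the equilibrium of the chain.

We ask whether this bias can be removed completely when *the distribution of the error is unknown and may change from move to move*.

### 1.1 The penalty approach: known errors and estimated variances

If the estimate $\bar Y$ of the energy difference is normal with known variance $v$, accepting with probability $\min(1,e^{-\bar Y-v/2})$ gives exact detailed balance (Ceperley & Dewing, 1999). In practice $v$ must be estimated. For that case Ceperley and Dewing derived an approximate correction, and reported that they had found no exact solution of the balance equation (their Eq. 28). Ball et al. (2003) treated other known error distributions. They identified knowledge of the distribution as the main limitation, and asked whether it could be measured instead. Both papers need errors with exponentially small tails. Branke et al. (2008) used sequential sampling to lower the cost of noisy acceptance decisions.

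### 1.2 The unbiased estimator approach

Pseudo-marginal methods (Andrieu & Roberts, 2009) are exact given a nonnegative unbiased estimator of $e^{-V}$. Such an estimator cannot be built from arbitrary unbiased estimates of $V$ (Jacob & Thiery, 2015). One may allow negative estimates and reweight by their signs, but the chain then no longer samples $\pi$ itself. For recent work on debiasing noisy energies, see Lu et al. (2026) and Sanderski et al. (2026).

If the noisy estimates lie in a known bounded interval, Poisson subsampling is exact (Zhang & De Sa, 2019; Zhang et al., 2020). For unbounded errors, Chen et al. (2026) sample log-concave targets to accuracy $\delta$ at a cost polylogarithmic in $1/\delta$ when the tails are light. They also show that a cost polynomial in $1/\delta$ is necessary if gradient errors are only assumed to have finitely many bounded moments.

We use symmetry of the error in place of any condition on its tails. Symmetry lets us construct a proxy for the energy difference whose error can be sampled separately, and these samples suffice to cancel the bias exactly.

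Section 2 gives the setting. Section 3 states the main result, and Section 4 constructs the rule. Section 5 compares its cost with that of rules that know the error distribution. Section 6 shows what fails without the assumptions, and Section 7 concludes.

## 2. Setting, Notation and Assumptions

For a move from $x$ to $x'$ proposed with density $q$, let
$$\Delta=V(x')-V(x)-\log\{q(x\mid x')/q(x'\mid x)\}.$$
We may request *evaluations* $Y_i=\Delta+\xi_i$, where the errors $\xi_i$ are independent with unknown distribution $F$. Evaluations of the reverse move are distributed as $-Y_i$, so their errors have the reflected distribution $F^-$.

A *rule* reads $Y_1,\dots,Y_N$ and accepts or rejects. It may be randomized, and $N$ is an almost surely finite stopping time. Its *cost* is $\mathrm EN$, and its acceptance probability is $A(\Delta,F)$. We make two assumptions.

**Known range.** A number $B\ge1$ with $|\Delta|\le B$ is known. It may depend on the move. For example, if the proposal is symmetric, a Lipschitz constant for $V$ provides one. The evaluations themselves need not be bounded.

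**Symmetric errors.** $F=F^-$. This covers normal errors of unknown variance, and independent symmetric errors in $V(x)$ and $V(x')$ whose laws depend on the state. It also covers independent errors in $V(x)$ and $V(x')$ with a common law that is completely arbitrary, since their difference is symmetric.

A rule is *exact* on a class of error distributions if it satisfies detailed balance,
$$A(\Delta,F)=e^{-\Delta}A(-\Delta,F^-),\tag{1}$$
for all $|\Delta|\le B$ and all $F$ in the class. Allowing a different rule for the reverse move would add nothing, because the equal mixture of the two rules would satisfy (1).

A *Barker rule* is one for which
$$A(\Delta,F)=a(\Delta):=\frac1{1+e^{\Delta}}$$
(Barker, 1965). Every Barker rule is exact. Throughout, $s$ is any positive number with $\mathrm P(|\xi_1|\le s)\ge1/2$, and $C$ is a universal constant that may change between appearances.

## 3. An Exact Rule for Errors of Unknown Distribution

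The main result is the following (all proofs are in the Appendix).

**Theorem 1.** *For each $B\ge1$ there is a rule such that, for every symmetric $F$ and every $|\Delta|\le B$,*

1. $A(\Delta,F)=a(\Delta)$;
2. $\mathrm EN\le C(B+s^2)$.

The rule is given $B$ and nothing else. The error distribution affects how long it runs, but not the probability of its decision. That distribution may have atoms, several modes or no mean.

Applying the rule at every step therefore gives exactly the Markov chain that Barker's algorithm would give with the true energies. This chain is reversible with respect to $\pi$. Since $a(\Delta)\ge\frac12\min(1,e^{-\Delta})$, its Dirichlet form, and hence its spectral gap, is at least half that of the noiseless Metropolis chain.

If no bound on $\Delta$ is available, a small modification gives high accuracy.

**Corollary 1.** *For each $0<\delta\le1/e$ there is a rule such that $|A(\Delta,F)-a(\Delta)|\le2\delta$ and $\mathrm EN\le C\{\log(1/\delta)+s^2\}$ for every real $\Delta$ and every symmetric $F$.*

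Thus the price of accuracy is logarithmic and additive, even with Cauchy errors.

## 4. Construction of the Rule

A fresh pair of evaluations can be turned into either a *blank* $D=(Y_1-Y_2)/2$ or a *signal* $(Y_1+Y_2)/2$. By symmetry, $D$ is symmetric and a signal is distributed as $\Delta+D$. All draws below use fresh evaluations.

We call a Bernoulli($p$) variable a $p$-coin, and use the following result.

**Linear factory** (Huber, 2016). *Let $K>1$ and $0<\varepsilon<1$ be known. From independent $p$-coins, where $p$ is unknown and $Kp\le1-\varepsilon$, one can produce a $Kp$-coin using at most $9.5K/\varepsilon$ of them on average.*

### 4.1 A proxy whose error can be sampled

Let $\theta(y)=\min(|y|,1)$ and $\omega(y)=\min(|y|,B+1)$.

**Lemma 1.** *For each $0<\eta\le1$ one can generate a variable $Z=\Delta+\zeta$, where the law of $\zeta$ does not depend on $\Delta\in\mathbb R$ and*
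$$\mathrm E[\theta(\zeta)e^{\omega(\zeta)}]\le\eta\quad\text{for every symmetric }F.$$
*One can also generate independent copies of $\zeta$. Each draw costs at most $C\eta^{-3}(B+s^2)$.*

The proxy $Z$ combines sample medians at several accuracies, in the manner of Lepski's method. As in Stein (1945), each sample size is set by a first stage, here consisting of blanks.

### 4.2 Cancelling the bias

The estimator $a(Z)$ is biased. We correct it by an infinite series of finite differences. This combines iterated bias correction (Hall & Martin, 1988) with random selection of one term (Rhee & Glynn, 2015). By itself it would give an unbounded estimator. To obtain a bounded one, we oversample large errors by a known factor.

For $j\ge0$, let $Z_j=\Delta+\zeta_j$ come from Lemma 1 with $\eta_j=1/\{16(j+1)\}$, and put $K_j=8(j+1)$. Let $H_j$ have law
$$\mathrm P(H_j\in dy)=K_j\,\theta(y)\,\mathrm P(\zeta_j\in dy),\qquad y\ne0,$$
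with the remaining mass at zero. Since $K_j\mathrm E\theta(\zeta_j)\le1/2$, the linear factory can decide whether $H_j\ne0$. If so, we draw copies of $\zeta_j$, keeping each with probability $\theta(\zeta_j)$, and take the first one kept.

Write $\nabla_yg(z)=g(z)-g(z+y)$. Draw $k\ge0$ with probability $2^{-k-1}$, draw $H_0,\dots,H_{k-1},Z_k$ independently, and set
$$U=2^{k+1}\,\frac{\nabla_{H_0}\cdots\nabla_{H_{k-1}}a(Z_k)}{\prod_{j<k}K_j\theta(H_j)},$$
with $U=0$ if some $H_j=0$.

**Lemma 2.** *For every real $\Delta$ and symmetric $F$,*

1. $|U|\le2$ *and* $\mathrm EU=a(\Delta)$;
2. $\mathrm E\max(-U,0)\le a(\min(\Delta,B))/6$;
3. *a draw of $U$ costs at most* $C(B+s^2)$.

### 4.3 From an estimator to a decision

The variable $U$ can be negative, so it is not an acceptance probability. However, part 2 shows that its negative part is small *relative to* $a(\Delta)$, even when $a(\Delta)$ is of order $e^{-B}$. It can therefore be subtracted with a linear factory, as in Nacu and Peres (2005), and the expected number of draws stays bounded. This gives an $a(\Delta)/2$-coin. The two-coin method (Gonçalves et al., 2017) then removes the factor $1/2$.

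## 5. Cost Compared to Rules That Know the Error Distribution

Let $f$ be a symmetric, absolutely continuous density with Fisher information $I=\int f'^2/f<\infty$. Let $F_\sigma$ have density $f(\cdot/\sigma)/\sigma$. Define
$$c(\Delta)=\frac{\tanh(\Delta/2)}{2\Delta},\qquad c(0)=\frac14 .$$

**Theorem 2.**

1. *Let a rule be exact for all symmetric errors, let $F$ be symmetric, and suppose $\alpha=A(0,F)>0$. At $(0,F)$ its cost is at least $\alpha(B+\log\alpha)/\log2$. If $F=\mathrm N(0,\sigma^2)$, the cost is also at least $\alpha\sigma^2/10$.*
2. *Suppose $\mathrm{KL}\{f\,\|\,f(\cdot-t)\}=It^2/2+o(t^2)$ as $t\to0$. For each $\sigma$, take any rule that is a Barker rule for the single distribution $F_\sigma$. Then $\liminf_{\sigma\to\infty}\mathrm EN/\sigma^2\ge c(\Delta)/I$ for every $|\Delta|\le B$.*

Part 1 shows that both terms in the cost of Theorem 1 are necessary. The condition in part 2 holds for normal, logistic, Laplace and Cauchy errors, among others. The next theorem approaches the bound in part 2 while keeping exactness for all symmetric errors.

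**Theorem 3.** *For each $B$ there is a family of rules, indexed by four tuning constants, with the following properties.*

1. *Each is a Barker rule of finite cost for every symmetric $F$.*
2. *For every $f$ as above and every $\varepsilon>0$, there are tuning constants such that, under $F_\sigma$ and for every $|\Delta|\le B$,*
$$\limsup_{\sigma\to\infty}\mathrm EN/\sigma^2\le(1+\varepsilon)\,c(\Delta)/I.$$

For illustration, take normal errors and $\Delta=0$. With $\sigma$ known, the penalty method uses $\sigma^2/v$ evaluations and accepts with probability $2\Phi(-\sqrt v/2)$. At the best $v$, it needs about $0.75\sigma^2$ evaluations per accepted move. Theorem 3 approaches $0.5\sigma^2$ without knowing $\sigma$ or relying on normality.

### 5.1 A random walk step with exact odds

The efficient rule imitates Wald's sequential probability ratio test. It needs increments that are exact multiples of a log-likelihood ratio, although the likelihood is unknown. We obtain them by combining the Poisson auxiliary variables of Zhang and De Sa (2019) with over-relaxation (Adler, 1981).

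Let $X\in[-1,1]$ have unknown law $\nu$ and mean $\mu$. Fix $\lambda>0$ and $0<h<1$. Generate $W$ as follows.

1. Draw $u$ uniformly from $[-h,h]$.
2. Draw a Poisson$(\lambda(1+h))$ number of copies of $X$, and retain each with probability $(1+uX)/(1+h)$.
3. Let $w(t)=\prod_i(1+tX_i)$, the product being over the retained values. Let $\hat u$ maximize $w$ on $[-h,h]$, with $\hat u=0$ if $w$ is constant. Put $u'=2\hat u-u$.
4. If $|u'|\le h$, return $W=u-u'$ with probability $\min\{1,w(u')/w(u)\}$. In all other cases return $W=0$.

**Lemma 3.**

1. $\mathrm Eg(W)=\mathrm E[g(-W)e^{\lambda\mu W}]$ *for all bounded measurable $g$.*
2. $\mathrm EW^2\ge h^2e^{-2\lambda}$.
3. *If $\nu$ is symmetric and $\mathrm EX^2>0$, then $\liminf_{\lambda\to\infty}\lambda\,\mathrm EW^2\ge4(1-h)/\mathrm EX^2$.*

### 5.2 The efficient rule

Stone (1975) constructed translation and scale equivariant estimators $T_m$, based on $m$ observations, such that $\sqrt m\,T_m\to\mathrm N(0,1/I)$ in distribution under every $f$ as above. On any sample where $T_m$ is undefined we use the median. We multiply both the input and the output of $T_m$ by one random sign, so that its error is symmetric for every symmetric $F$.

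Two independent copies $T,T'$ give either a *block signal* $Z=(T+T')/2$ or a *block blank* $\zeta=(T-T')/2$. As before, $Z$ is distributed as $\Delta+\zeta$. The tuning constants are $m,\lambda,h$ and $b>0$.

**The pilot.** Count blanks until one falls in $[-1,1]$, and let $\ell$ be the square root of this count, rounded up. Count further blanks until $\ell$ of them fall in $[-1,1]$, and divide this count by $\ell$ to get $\hat s$. Put $R=b\hat s/\sqrt m$.

**The walk.** Use $X=\sin(Z/R)$ in Section 5.1. Add independent copies of $W$ until the first time $\tau$ at which their sum satisfies $|S_\tau|\ge L:=R/\lambda$. Put $\rho=|S_\tau|/L$ and $\chi=\operatorname{sign}S_\tau$.

**The veto.** Let $\kappa=\mathrm E[1-\cos(\zeta/R)\mid R]$ and
$$r=\Delta-\rho(1-\kappa)R\sin(\Delta/R).$$
Run a check that passes with probability $e^{-(\Lambda+\chi r)/2}$, where $\Lambda$ does not depend on $\chi$. The Appendix implements this by Poisson thinning, as in Cornish et al. (2019). If the check passes, accept when $\chi=1$ and reject otherwise. If it fails, decide by a fresh run of the rule of Theorem 1.

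## 6. What Happens When the Assumptions Are Dropped

**Theorem 4.**

1. *(No known range.) If a rule satisfies (1) for all real $\Delta$ and all centered normal errors, it accepts with probability zero under all of them.*
2. *(No sequential sampling.) The same conclusion holds if $N$ is bounded and (1) holds for $\mathrm N(0,\sigma^2)$ errors on some nonempty open set of pairs $(\Delta,\sigma)$.*
3. *(No symmetry.) Let a rule be exact for all mean-zero errors with $\mathrm Ee^{\xi^2}\le2$. If $F$ is symmetric, $\mathrm E_Fe^{\xi^2}<2$ and $A(0,F)>0$, then the cost at $(0,F)$ is infinite.*

Part 2 settles the question of Ceperley and Dewing in the form they posed it: the only acceptance probability that solves their equation is zero. Part 1 adapts the tail argument of Ball et al. (2003). It also explains why Theorem 1 escapes their restriction to exponential tails, which arises from letting $\Delta\to\infty$. Part 3 uses a standard rare-contamination argument, in the spirit of Jacob and Thiery (2015) and Chen et al. (2026).

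## 7. Discussion

Given a bound on the energy difference, exact sampling with noisy energies does not require the variance or the shape of a symmetric error to be known. It does require a random number of evaluations. For large noise, not knowing the distribution adds an arbitrarily small fraction to the cost of Barker's rule. Exactness at finite cost is possible over all symmetric errors, including Cauchy errors, and impossible over all sub-Gaussian ones.

Several limits should be noted. The results are theoretical, and the constant in Theorem 1 is large. Theorem 3 is asymptotic, and the tuning needed for a given efficiency depends on $f$, although exactness does not. The evaluations must also be independent and identically distributed. Extending the construction to serially correlated evaluations, such as the output of an inner Markov chain, remains open.

## Appendix

When a subroutine is repeated independently up to a stopping time, its total cost is the expected number of calls times the cost of one call. We use this form of Wald's identity without further comment.

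### Proof of Lemma 1

**(1) Concentration of blanks.** Let $p(r)=\mathrm P(|D|\le r)$. Partition the line into half-open intervals of length $2r$, with $F$-masses $m_i$. For an integer $k\ge1$,
$$p(kr)\le\sum_{|i-j|\le k}m_im_j\le(2k+1)\sum_im_i^2\le(2k+1)p(r).$$
Since $p(s)\ge1/4$, taking $k=\lceil s/r\rceil$ when $r<s$ gives
$$p(r)\ge\min(1,r/s)/20\quad\text{for all }r>0.\tag{2}$$

**(2) One accuracy level.** Fix $r>0$ and an integer $\ell\ge1$, and write $p=p(r)$. Let $T$ be the number of blanks needed to see $\ell$ of them in $[-r,r]$. Then $\mathrm ET=\ell/p$ and $\mathrm ET^2\le2\ell^2/p^2$. For $t=\lfloor\ell/(e^2p)\rfloor$,
$$\mathrm P(T\le t)\le\binom t\ell p^\ell\le(etp/\ell)^\ell\le e^{-\ell}.$$

Let $n$ be the least odd integer that is at least $2e^4T^2/\ell$, and let $M$ be the median of $n$ signals. A signal exceeds $\Delta+r$ with probability $(1-p)/2$, and likewise falls below $\Delta-r$ with that probability. Hoeffding's inequality gives $\mathrm P(|M-\Delta|>r\mid T)\le2e^{-np^2/2}$. If $T>t$, then $np^2/2\ge\ell$. Hence
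$$\mathrm P(|M-\Delta|>r)\le3e^{-\ell},$$
and by (2) the cost is at most $C\ell(1+s^2/r^2)$.

**(3) Combining levels.** Put $\varepsilon=\eta/4$, $J=\lceil\log_2B\rceil$, $r_{-1}=\varepsilon$, and $r_j=2^j$ for $0\le j\le J$. For $-1\le j\le J$, use step (2) with the least sufficient $\ell$ to obtain $M_j$ with
$$\mathrm P(|M_j-\Delta|>r_j)\le\varepsilon\exp(-11\cdot2^j).$$
Call this event a failure at level $j$. Since $\ell\le C2^j/\eta$, the total cost is at most $C\eta^{-3}(B+s^2)$.

Set $M_J'=M_J$. For $j=J-1,\dots,-1$, let $M_j'$ be the point within distance $2^{j+2}$ of $M_{j+1}'$ that is nearest to $M_j$. Put $Z=M_{-1}'$. Because $r_j+r_{j+1}\le2^{j+2}$, we have $M_i'=M_i$ whenever no level $j\ge i$ fails.

If no level fails, then $|\zeta|\le\varepsilon$. If the highest failing level is $j<J$, then
$$|\zeta|\le2^{j+1}+\sum_{i=-1}^j2^{i+2}\le10\cdot2^j.$$
If it is $J$, then $\omega(\zeta)\le B+1\le10\cdot2^J$. Therefore
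$$\mathrm E[\theta(\zeta)e^{\omega(\zeta)}]\le\varepsilon e^\varepsilon+\varepsilon\sum_{j\ge-1}e^{-2^j}\le4\varepsilon=\eta.$$

The sample sizes depend only on blanks, and $Z$ is a translation equivariant function of the signals. So the law of $\zeta$ does not depend on $\Delta$, and replacing every signal by a blank produces a copy of $\zeta$. ∎

### Proof of Lemma 2

Since $a'=a^2-a$, the derivative $a^{(i)}$ is a polynomial in $a$ of degree $i+1$ with no constant term. By induction, its coefficients have absolute sum at most $2^ii!$. Hence $|a^{(i)}|\le2^ii!\,a$.

In a product of $k$ differences, write $\nabla_yg(z)=-y\int_0^1g'(z+ty)\,dt$ for each increment with $|y|\le1$. Expand each of the other differences into its two terms. This gives
$$|\nabla_{y_0}\cdots\nabla_{y_{k-1}}a(z)|\le2^kk!\prod_{j<k}\theta(y_j)\sup_{t\in[0,1]^k}a\Big(z+\sum_{j<k}t_jy_j\Big).\tag{3}$$

**(1)** We have $\prod_{j<k}K_j=8^kk!$ and $a\le1$. So (3) gives $|U|\le2^{k+1}4^{-k}\le2$.

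Let $P_jg(z)=\mathrm Eg(z+\zeta_j)$. A difference with a zero increment vanishes, so the definition of $H_j$ gives
$$\mathrm EU=\sum_{k\ge0}\mathrm E\,\nabla_{\zeta_0}\cdots\nabla_{\zeta_{k-1}}a(\Delta+\zeta_k)=\sum_{k\ge0}\Big[\prod_{j<k}(1-P_j)\Big]P_ka(\Delta),$$
where the $\zeta_j$ are independent. The first $n$ terms telescope to $a(\Delta)-[\prod_{j<n}(1-P_j)]a(\Delta)$. By (3), the remainder is at most $2^nn!\prod_{j<n}\eta_j=8^{-n}$ in absolute value. Thus $\mathrm EU=a(\Delta)$.

**(2)** Let $\Delta^*=\min(\Delta,B)$. The function $a$ is decreasing, $\log a$ is 1-Lipschitz, and $a(\Delta^*)\ge e^{-B-1}$. Hence
$$a(\Delta+y)\le a(\Delta^*)e^{\omega(y)}\quad\text{for all }y.$$
The function $\omega$ is subadditive and nondecreasing in $|y|$. Also $e^\omega\le1+\theta e^\omega$, so $\mathrm Ee^{\omega(\zeta_k)}\le1+\eta_k$. The term $k=0$ of $U$ is nonnegative. Applying (3) to the others,
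$$\mathrm E\max(-U,0)\le a(\Delta^*)\sum_{k\ge1}(1+\eta_k)\,2^kk!\prod_{j<k}\eta_j\le\frac{33}{32}\cdot\frac{a(\Delta^*)}7\le\frac{a(\Delta^*)}6.$$

**(3)** On average, a draw of $H_j$ uses at most $19K_j$ copies of $\zeta_j$ in the factory. The rejection stage is entered with probability $K_j\mathrm E\theta(\zeta_j)$ and then uses $1/\mathrm E\theta(\zeta_j)$ copies on average, so it adds at most $K_j$. By Lemma 1, the cost given $k$ is at most $C(k+1)^5(B+s^2)$. Averaging with weights $2^{-k-1}$ proves the claim. ∎

### Proof of Theorem 1

Draw $U$. Let $Q=\operatorname{sign}U$ with probability $|U|/2$, and $Q=0$ otherwise. Write $p_\pm=\mathrm P(Q=\pm1)$. For $|\Delta|\le B$, Lemma 2 gives $p_+-p_-=a(\Delta)/2$ and
$$p_-\le(p_+-p_-)/6.\tag{4}$$
Thus $p_*=p_-/(p_++p_-)\le1/8$. A $p_*$-coin is obtained by drawing $Q$ until it is nonzero and checking whether it is negative.

Now draw one $Q$. If it is zero, return 0. Otherwise, generate a fresh $2p_*$-coin by the linear factory and return its complement. The result is 1 with probability
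$$(p_++p_-)(1-2p_*)=p_+-p_-.$$
The factory is called with probability $p_++p_-$. It then uses on average at most 38 coins, each needing $1/(p_++p_-)$ draws of $Q$ on average. So we have an $a(\Delta)/2$-coin from at most 39 draws of $Q$ on average.

Applying the same procedure to $-Y_1,-Y_2,\dots$ gives an $a(-\Delta)/2$-coin. Choose one of the two coins at random and toss it, repeating until a 1 appears. Accept if it came from the first coin. Since $a(\Delta)+a(-\Delta)=1$, the acceptance probability is $a(\Delta)$ and the expected number of rounds is 4. Lemma 2(3) bounds the cost. ∎

### Proof of Corollary 1

Take $B=\log(1/\delta)$, and replace each draw of $Q$ by 1 with probability $\delta$. Then $p_+-p_-=(1-\delta)a(\Delta)/2+\delta$. Since $a(\min(\Delta,B))\le a(\Delta)+\delta$, Lemma 2 shows that (4) now holds for every real $\Delta$. The preceding procedure has at most 4 rounds on average. It accepts with probability
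$$\frac{(1-\delta)a(\Delta)+2\delta}{1+3\delta},$$
which is within $2\delta$ of $a(\Delta)$. ∎

### Proof of Theorem 2

We use Wald's information inequality (see Kaufmann et al., 2016, Lemma 1). If the evaluations have law $P$ or $P'$, and a rule accepts with probability $\alpha$ or $\alpha'$ respectively, then
$$\mathrm E_PN\cdot\mathrm{KL}(P\|P')\ge\mathrm{kl}(\alpha,\alpha'),\tag{5}$$
where $\mathrm{kl}$ is the divergence between Bernoulli laws.

**(1)** Let $P'$ be the equal mixture of the laws of $\xi$ and $2B-\xi$, where $\xi\sim F$. It is symmetric about $B$, so by (1) the rule accepts under $P'$ with probability at most $e^{-B}$. Also $P'\ge F/2$ as measures. Summing over the values of $N$ and using Jensen's inequality,
$$e^{-B}\ge\mathrm E_F[2^{-N};\text{accept}]\ge\alpha\,2^{-\mathrm E_F[N\mid\text{accept}]}.$$
Since $\mathrm E_FN\ge\alpha\,\mathrm E_F[N\mid\text{accept}]$, the first bound follows.

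For normal $F$, put $y^2=A(-1,F)$ with $y\ge0$, so that $A(1,F)=y^2/e$. Apply (5) to compare $\Delta=0$ with each of $\Delta=\pm1$, and add. Using $\mathrm{kl}(\alpha,\alpha')\ge(\sqrt\alpha-\sqrt{\alpha'})^2$ and minimizing over $y$,
$$\frac{\mathrm EN}{\sigma^2}\ge(\sqrt\alpha-y)^2+(\sqrt\alpha-e^{-1/2}y)^2\ge\frac{(1-e^{-1/2})^2}{1+e^{-1}}\,\alpha\ge\frac\alpha{10}.$$

**(2)** For $\Delta\ne0$, compare $\Delta$ with $-\Delta$ in (5). The divergence per evaluation is $(2\Delta^2I+o(1))/\sigma^2$, and $\mathrm{kl}\{a(\Delta),a(-\Delta)\}=\Delta\tanh(\Delta/2)$. This gives the claim.

For $\Delta=0$, comparison with $0<t\le1$ gives
$$\liminf\mathrm EN/\sigma^2\ge\frac{2\log\cosh(t/2)}{It^2}.$$
Let $t\to0$. ∎

### Proof of Lemma 3

**(1)** Given $u$, the retained values form a Poisson process with intensity $\lambda(1+uz)\nu(dz)$. Its density relative to the process with intensity $\lambda\nu$ is $e^{-\lambda\mu u}w(u)$. Let $\mathrm E_0$ denote expectation under the latter process. The event $W=0$ contributes equally to both sides of the claim, so assume $g(0)=0$. Then
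$$\mathrm Eg(W)=\frac1{2h}\mathrm E_0\int_{|u|,|u'|\le h}e^{-\lambda\mu u}\min\{w(u),w(u')\}\,g(u-u')\,du.$$
The point $\hat u$ is a function of the retained values alone. So $u\mapsto u'=2\hat u-u$ is an involution that preserves Lebesgue measure. This substitution replaces $e^{-\lambda\mu u}g(u-u')$ by $e^{-\lambda\mu u}e^{\lambda\mu(u-u')}g(u'-u)$ and leaves the rest unchanged, which proves the claim.

**(2)** With probability at least $e^{-2\lambda}$, independently of $u$, no copies of $X$ are drawn. Then $W=2u$, whose second moment is $4h^2/3$.

**(3)** Fix $|u|<h$. Put $l=\log w$ and
$$J_u=\int\frac{z^2}{1+uz}\,\nu(dz),\qquad 0<J_u\le\frac{\mathrm EX^2}{1-h}.$$
The Poisson sum $l'(u)$ has bounded summands, mean $\lambda\mu=0$ and variance $\lambda J_u$. Hence $l'(u)/\sqrt\lambda\to\mathrm N(0,J_u)$. Also $l''(u)/\lambda\to-J_u$ in probability, and $\sup_{[-h,h]}|l'''|=O_P(\lambda)$.

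Since $l$ is concave, Taylor expansion gives $\sqrt\lambda(\hat u-u)\to\mathrm N(0,1/J_u)$. With probability tending to one, $l'(\hat u)=0$ and $|u'|<h$. The points $u$ and $u'$ are equidistant from $\hat u$, so expanding about $\hat u$ gives
$$l(u')-l(u)=O_P(\lambda|\hat u-u|^3)=o_P(1).$$
Thus $W=2(u-\hat u)$ with probability tending to one, and $\sqrt\lambda\,W\to\mathrm N(0,4/J_u)$. Apply Fatou's lemma, first given $u$ and then over $u$. ∎

### Proof of Theorem 3

Constants denoted $C_B$ depend only on $B$.

**(1) Signs with mean proportional to $\Delta$.** Theorem 1 supplies $p$-coins and $(1-p)$-coins with $p=a(\Delta)$. Put $K=a(-B)^{-1/2}>1$. Both $Kp$ and $K(1-p)$ are at most $1/K$, so the linear factory supplies coins with these probabilities. Now
$$\Delta=\log(1-p)-\log p=\sum_{k\ge1}\frac{K^{-k}}k\big[\{K(1-p)\}^k-(Kp)^k\big].$$
Let $B_1=\sum_{k\ge1}K^{-k}/k$. Draw $k$ with probability $K^{-k}/(kB_1)$, estimate each of the two powers by a product of $k$ coins, and take the difference. The result lies in $[-1,1]$ and has mean $t=\Delta/B_1$. Unbiased random rounding to $\pm1$ gives a *$t$-sign*, that is, a random sign with mean $t$. It costs at most $C_B(1+s^2)$.

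**(2) The veto.** Condition on $R,\rho,\chi$. Write $R\sin(\Delta/R)=\sum_{k\text{ odd}}\beta_kt^k$. Here $\beta_1=B_1$ and $\sum_kk|\beta_k|=B_1\cosh(B_1/R)$. Then
$$r=(1-\rho)B_1t-\sum_{k\ge3}\rho\beta_kt^k+\sum_{k\ge1}\kappa\rho\beta_kt^k.\tag{6}$$

For each term $\gamma t^k$ in (6), run a Poisson$(|\gamma|)$ number of tests. A test multiplies $k$ fresh $t$-signs, and vetoes if the product equals $\chi\operatorname{sign}\gamma$. The probability of no veto from this term is $\exp\{-(|\gamma|+\chi\gamma t^k)/2\}$. Multiplying over terms gives $e^{-(\Lambda+\chi r)/2}$, where $\Lambda=\sum|\gamma|$.

The last sum in (6) involves the unknown $\kappa\in[0,2]$. For its $k$th term, draw a Poisson$(2\rho|\beta_k|)$ number of block blanks, and for each run a test with probability $\{1-\cos(\zeta/R)\}/2$. The number of tests then has the required law.

The expected total number of $t$-signs is
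$$B_1\big[\rho-1+\rho\{\cosh(B_1/R)-1\}+\kappa\rho\cosh(B_1/R)\big].\tag{7}$$
This also bounds the probability of a veto.

**(3) Exactness.** Condition on $R$. By symmetry of the block error, $\mu=\mathrm EX=(1-\kappa)\sin(\Delta/R)$. By Lemma 3(1), the law of $(W_1,\dots,W_n)$ has density $e^{-\lambda\mu\sum w_i}$ with respect to the law of its negative. The stopping rule is invariant under negation. So given $\rho$, the odds of $\chi=1$ are $e^{-\lambda\mu\rho L}=e^{-\rho R\mu}$.

Given also that the check passes, the odds are $e^{-\rho R\mu-r}=e^{-\Delta}$. If it fails, the fresh run has these odds too. Hence $A(\Delta,F)=a(\Delta)$.

**(4) Finite cost.** Put $\psi(y)=2y\tanh(\lambda\mu y/2)/(\lambda\mu)$, with $\psi(y)=y^2$ if $\mu=0$. Still conditioning on $R$, the density in step (3) gives
$$\mathrm EW=-\tfrac12\lambda\mu\,\mathrm E\psi(W),\qquad \mathrm ES_\tau=-\tfrac12\lambda\mu\,\mathrm E\psi(S_\tau).$$
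The steps are bounded and not almost surely zero, so $\mathrm E\tau<\infty$. Wald's first identity, or his second if $\mu=0$, yields
$$\mathrm E\tau=\frac{\mathrm E\psi(S_\tau)}{\mathrm E\psi(W)}.\tag{8}$$

We have $\psi(S_\tau)\le(L+2h)^2$ and $\psi(W)\ge W^2\tanh(\lambda)/\lambda$. By Lemma 3(2), $\mathrm E\tau$ is at most a constant times $1+R^2$. Each step costs $2m\lambda(1+h)$.

Also $R\ge b/\sqrt m$ and $1\le\rho\le1+2h/L$. So (7) and the expected number of block blanks are bounded. The cost after the pilot, given $R$, is therefore at most
$$C'(1+R^2+s^2),\tag{9}$$
where $C'$ depends only on $B$ and the tuning constants.

Let $p_1=\mathrm P(|D|\le1)$, which is positive by (2). The pilot costs at most $Cp_1^{-3/2}$, and
$$\mathrm E(p_1\hat s-1)^2\le\mathrm E(1/\ell).\tag{10}$$
So $\mathrm ER^2<\infty$, which proves part 1.

**(5) The limit $\sigma\to\infty$.** Fix the tuning constants. Finite Fisher information implies that $f$ is bounded. So $f*f$ is continuous, and under $F_\sigma$ we have $\sigma p_1\to d:=4\int f^2$. The pilot costs $o(\sigma^2)$, and $\ell\to\infty$ in probability. By (10),
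$$R/\sigma\to R_0:=b/(d\sqrt m)\quad\text{in }L^2.$$
We may take $s=\sigma s_0$, with $s_0$ depending only on $f$. By (9), the conditional cost divided by $\sigma^2$ is uniformly integrable. It thus suffices to bound this cost along deterministic sequences with $R/\sigma\to R_0$.

Let $\zeta^\circ$ be the block error when $\sigma=1$. It has a density, because $T_m$ is translation equivariant and the sample has a density. Hence $Z/R=(\Delta+\sigma\zeta^\circ)/R$ converges in total variation to $\zeta^\circ/R_0$. Consequently $W$ converges in total variation to the step $W^\circ$ built from the symmetric variable $X^\circ=\sin(\zeta^\circ/R_0)$. Moreover,
$$\rho\to1,\qquad\kappa\to\kappa_0:=\mathrm E[1-\cos(\zeta^\circ/R_0)],\qquad R\mu\to\Delta_0:=(1-\kappa_0)\Delta.$$

By (8), $\mathrm E\tau/L^2\to4c(\Delta_0)/\mathrm E(W^\circ)^2$. Expression (7) tends to $B_1\kappa_0$. Adding the costs of the walk, the veto and the fresh run,
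$$\limsup_{\sigma\to\infty}\frac{\mathrm EN}{\sigma^2}\le\frac{8mR_0^2(1+h)\,c(\Delta_0)}{\lambda\,\mathrm E(W^\circ)^2}+C_Bs_0^2\kappa_0.$$

**(6) Choice of constants.** By Lemma 3(3), the upper limit of this bound as $\lambda\to\infty$ is at most
$$\frac{1+h}{1-h}\cdot\frac{2b^2}{d^2}\,\mathrm E(X^\circ)^2\,c(\Delta_0)+C_Bs_0^2\kappa_0.$$
As $m\to\infty$, Stone's theorem gives $\zeta^\circ/R_0\to\mathrm N\{0,d^2/(2Ib^2)\}$. By weak convergence and the inequalities $\sin^2y\le y^2$ and $1-\cos y\le y^2/2$,
$$\lim_m\frac{2b^2}{d^2}\,\mathrm E(X^\circ)^2\le\frac1I,\qquad\lim_m\kappa_0\le\frac{d^2}{4Ib^2}.$$
The function $c$ is positive and uniformly continuous on $[-B,B]$. Choosing $h$ small, then $b$ large, then $m$ large, and finally $\lambda$ large proves part 2 for all $|\Delta|\le B$. ∎

### Proof of Theorem 4

**(1)** Let $\phi_n(y_1,\dots,y_n)$ be the probability that the rule stops at $n$ and accepts, given these evaluations. Suppose that the rule accepts with positive probability under some normal law. Then $\int_{[-M,M]^n}\phi_n>0$ for some $n$ and $M$.

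For $t\ge M$, the $\mathrm N(t,t^2)$ density is at least $e^{-2}/(\sqrt{2\pi}\,t)$ on $[-M,M]$. So at $\Delta=\sigma=t$, the acceptance probability is at least a positive constant times $t^{-n}$. By (1) it is at most $e^{-t}$. This is a contradiction for large $t$.

**(2)** If $N\le n$, the acceptance probability is the integral of a bounded function against $n$ independent $\mathrm N(\Delta,\sigma^2)$ densities. It is therefore real analytic on $\mathbb R\times(0,\infty)$. Identity (1) extends from the open set to this whole domain, and part 1 applies.

**(3)** Let $\alpha=A(0,F)$, and suppose that the cost $\bar N$ at $(0,F)$ is finite. Fix $M>0$. Let $P_\eta^\pm$ be the mixture that gives weight $1-\eta$ to $F$ and weight $\eta$ to the point $\pm M$. These two laws have means $\pm\eta M$, and their centered versions are reflections of each other. For small $\eta$, the centered versions satisfy the tail condition and $\eta M\le B$.

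Couple each law to $F$ by replacing each evaluation independently with probability $\eta$. A replacement occurs among the evaluations read by the unmodified run with probability at most $\eta\bar N$. So the acceptance probabilities under $P_\eta^\pm$ are within $\eta\bar N$ of $\alpha$. By (1),
$$\alpha-\eta\bar N\le e^{-\eta M}(\alpha+\eta\bar N).$$
Letting $\eta\to0$ gives $\alpha M\le2\bar N$. Since $M$ is arbitrary and $\alpha>0$, this is a contradiction. ∎
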